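\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.18in,textheight=8.92in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\dtimes}{\otimes^{\mathbb L}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[A short proof of Quillen's finiteness conjecture]{A short proof of
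Quillen's finiteness conjecture in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a quotient of a Noetherian local ring $(A,\fm,k)$ whose
residue field has positive characteristic. We give a short proof of
Sch\"urg's theorem that the flat dimension of the cotangent complex
$L_{B/A}$ is either infinite or at most two. If a minimal simplicial
resolution of $B$ has a top cell of dimension at least three, a
connectivity estimate for symmetric powers shows that, for every $r$,
the map $\Tor^A_t(A/\fm^r,B)\to\Tor^A_t(k,B)$ is nonzero for infinitely
many $t$. The Artin--Rees lemma, applied to a Koszul complex, rules this
out. The same argument bounds the gaps in Andr\'e--Quillen homology.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

Let $A\to B$ be a homomorphism of Noetherian rings, essentially of
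finite type, whose cotangent complex $L_{B/A}$ has finite flat dimension
over $B$. Quillen made two predictions about such maps
\cite[(5.7) and (5.6)]{quillen}.

\medskip
\noindent\textbf{Conjecture I.}
Under the further assumption $\fd_AB<\infty$, the map is locally complete
intersection.

\medskip
\noindent\textbf{Conjecture II.}
With no further assumption, $\fd_BL_{B/A}\leq2$.

\medskip
The first is a theorem of Avramov \cite{avramov}; see also
\cite{turner-inventiones,briggs-iyengar}. The second was verified by
Avramov when one of the rings is locally complete intersection
\cite[(1.5)]{avramov}, by Avramov and Iyengar for retracts
\cite{avramov-iyengar}, and by Turner when $A$ is Cohen--Macaulay of
characteristic two \cite{turner}. Sch\"urg recently settled the local
problem in positive residue characteristic \cite{schurg}; see also Liu
\cite{liu}. The purpose of this paper is to give a simpler proof of
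that result (Theorem~\ref{thm:local}).

\begin{maintheorem}
Let $(A,\fm,k)$ be a Noetherian local ring with
$\operatorname{char}k>0$, and let $B=A/I$ for a proper ideal $I$.
If $\fd_BL_{B/A}$ is finite, then it is at most $2$.
\end{maintheorem}

The ring $A$ may have mixed characteristic, and this case needs no
separate treatment. The usual reduction extends the result to maps that
are not surjective (Corollary~\ref{cor:general}). The proof also yields
an effective statement: if Andr\'e--Quillen homology with coefficients
in $k$ is nonzero in a degree $d\geq3$, then it is nonzero again in a
higher degree bounded linearly in $d$ (Corollary~\ref{cor:gaps}).

The proof has three steps. First, we resolve $B$ by a simplicial
$A$-algebra $P$ built from as few cells as possible. The boundary of
every cell then lies in the ideal $J$ generated by $\fm$ and the
products of two variables. Finite flat dimension of $L_{B/A}$ means
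that the number of cells is finite. Suppose that $x$ is a cell of the
largest dimension $d$, and that $d\geq3$.

Second, let $q$ be a power of $p=\operatorname{char}k$. The $q$-th
symmetric power of $x$ carries a chain of degree $t=d+2q-2$ whose
boundary lies in $J^q$. This chain represents a nonzero class once
$\fm$ and the other cells are set to zero. Modulo $\fm^r$, the homotopy
of $J^q$ vanishes below degree $4q-C$, with $C$ independent of $q$.
For large $q$ we can therefore correct the chain to a cycle modulo
$\fm^r$, and the map
\begin{equation}\label{eq:tor-map}
 \Tor^A_t(A/\fm^r,B)\longrightarrow\Tor^A_t(k,B)
\end{equation}
is nonzero. This step is Theorem~\ref{thm:nonvanishing}, and
Sections~\ref{sec:spheres} and~\ref{sec:cells} prepare for it.

Third, for large $r$ the projection $A/\fm^r\to k$ factors in the derived
category through the Koszul complex on generators of $\fm$. Hence
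\eqref{eq:tor-map} is zero for all large $t$, a contradiction.

Apart from basic simplicial algebra, the proof of the Main Theorem
quotes only the Artin--Rees lemma and the d\'ecalage isomorphisms
\eqref{eq:decalage}.

\subsection{Notation and conventions}

Rings are commutative, and $(A,\fm,k)$ is a Noetherian local ring with
$\operatorname{char}k=p>0$ except in Section~\ref{subsec:general}.
Unadorned tensor products and the functors $\Sym^j$, $\Lambda^j$,
$\Gamma^j$ are taken over $\ZZ$ and applied in each simplicial degree.
Powers of ideals are ordinary powers.

The normalized complex of a simplicial abelian group $M$ has terms
$N_nM=\bigcap_{i>0}\ker d_i$ and differential $\partial=d_0$. Its
homology is $\pi_*M$. We call $M$ \emph{$n$-connective} if $\pi_iM=0$
for $i<n$. Two standard facts are used without comment. Connectivities
add under tensor product when one factor is degreewise free. A simplicial
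abelian group with an exhaustive filtration
$0=W_{-1}\subseteq W_0\subseteq\cdots$ is $n$-connective if all the
quotients $W_v/W_{v-1}$ are.

Under the Dold--Kan correspondence, the \emph{sphere} $S^n$ corresponds
to $\ZZ$ placed in degree $n$. The \emph{disc} $D^n$ corresponds to
$\ZZ\xrightarrow{1}\ZZ$ in degrees $n$ and $n-1$. Both are degreewise
free of finite rank, and for $n\geq1$ there is an exact sequence
\begin{equation}\label{eq:disc}
 0\longrightarrow S^{n-1}\longrightarrow D^n\longrightarrow S^n
 \longrightarrow0.
\end{equation}

\subsection*{Related work}

The closest work is \cite{schurg}. There $A\to B$ is replaced by a
$1$-connected difference algebra over $k$. A criterion extending
Turner's produces long nonzero strings of homotopy operations on this
algebra, and a boundary filtration shows that long strings vanish.
According to \cite{schurg}, Liu's proof \cite{liu} also combines the
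difference algebra with a nilpotence criterion.

We keep two ideas from this line of work. Detecting classes by a map to
the free algebra on a top-dimensional generator is due to Turner
\cite[\S2.1]{turner-finite}. Lifting a suspended class of degree
$d+2q-2$ by comparison with a connectivity bound $4q$ is the mechanism
of \cite[Theorem~3.5]{schurg}, where it is applied to $1$-connected
algebras over a field.

Our new observation is that this count survives, up to an additive
constant, over an Artinian ring and in the presence of $1$-cells.
It can then be played directly against a classical property of $\Tor$.
This removes the difference algebra, the boundary filtration and the
nilpotence criterion. Working with one cell of an explicit resolution
also removes the structure theory of homotopy operations, derived adic
filtrations and obstruction theory. No result of \cite{schurg} is used.
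We do not treat its extension to maps of simplicial rings.

The auxiliary tools are old. Lemma~\ref{lem:spheres} is part of the
classical computation of the homology of Eilenberg--Mac\,Lane spaces.
Lemma~\ref{lem:resolution} is Andr\'e's step-by-step resolution
\cite{andre} (see \cite[\S4]{iyengar}), with minimal choices as for
differential graded models \cite[\S7.2]{avramov-ifr}.
Lemma~\ref{lem:koszul} rests on an acyclic subcomplex of the Koszul
complex found by Serre, used in the manner of Levin \cite{levin}; see
\cite[\S\S4.1 and~6.3]{avramov-ifr}. We include proofs of all three.

\section{Symmetric powers of spheres}\label{sec:spheres}

This section supplies the connectivity estimates and the class that
will be lifted. We start from the d\'ecalage isomorphisms of Bousfield,
Quillen and Illusie \cite[I.4.3.2.1]{illusie}, which we need only for
spheres: for $n\geq0$, $j\geq1$ and all $i$,
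\begin{equation}\label{eq:decalage}
 \pi_i\Sym^jS^{n+1}\cong\pi_{i-j}\Lambda^jS^n,
 \qquad
 \pi_i\Lambda^jS^{n+1}\cong\pi_{i-j}\Gamma^jS^n.
\end{equation}

\begin{lemma}\label{lem:spheres}
Let $n\geq2$ and $j\geq1$, and let $q$ be a power of $p$.
\begin{enumerate}
\item If $j\geq2$, then $\pi_*\Sym^jS^1=0$.
\item $\Sym^jS^n$ is $(n+2j-2)$-connective.
\item $\pi_{n+2q-2}\Sym^qS^n$ surjects onto $\FF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S^0$ is the constant group $\ZZ$, we have $\Lambda^jS^0=0$ for
$j\geq2$, which gives (1). Next,
$\pi_i\Sym^jS^n\cong\pi_{i-2j}\Gamma^jS^{n-2}$, and $\Gamma^jS^{n-2}$ is
zero in simplicial degrees below $n-2$. This gives (2).

For a free abelian group $M$ of finite rank, put
$U=\operatorname{Hom}(M,\FF_p)$. The map $U\to\Sym^qU$, $u\mapsto u^q$,
is linear and injective. Its dual gives a natural surjection
$\Gamma^qM\to M/pM$. We obtain a surjection
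$\Gamma^qS^{n-2}\to\FF_p\otimes S^{n-2}$. Both sides are zero in
simplicial degrees below $n-2$, so the map is onto on $\pi_{n-2}$.
This gives (3).
\end{proof}

Each $1$-sphere in a direct sum lowers the connectivity of the symmetric
powers by at most one, whatever the exponent.

\begin{lemma}\label{lem:sums}
Let $E=S^{n_1}\oplus\dots\oplus S^{n_h}$ with all $n_i\geq1$, and let
$c$ be the number of indices with $n_i=1$.
\begin{enumerate}
\item $\Sym^jE$ is $(2j-c)$-connective for all $j\geq0$.
\item If all $n_i$ equal $n$, then $\Sym^jE$ is $(n+1)$-connective for
$j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Sym^jE$ is the direct sum of the products
$\bigotimes_i\Sym^{a_i}S^{n_i}$ with $\sum a_i=j$. By
Lemma~\ref{lem:spheres}, the $i$-th factor is $2a_i$-connective if
$n_i\geq2$, and $(2a_i-1)$-connective if $n_i=1$. This proves (1).
In (2), each product has either two factors with $a_i\geq1$, both
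$n$-connective, or a factor with $a_i\geq2$, which is
$(n+1)$-connective.
\end{proof}

The next lemma is the source of the hypotheses $d\geq3$ and $p>0$.

\begin{lemma}\label{lem:class}
Let $d\geq3$, let $q$ be a power of $p$, and put $t=d+2q-2$. The map
\[
 \rho\colon\Sym^qD^d/\Sym^qS^{d-1}\longrightarrow k\otimes\Sym^qS^d
\]
induced by \eqref{eq:disc} is nonzero on $\pi_t$.
\end{lemma}

\begin{proof}
The sequence \eqref{eq:disc} splits in each degree. Filtering by the
number of factors from $S^{d-1}$, we see that the kernel of the
surjection $\Sym^qD^d/\Sym^qS^{d-1}\to\Sym^qS^d$ has a finite filtration
with quotients
\[
 \Sym^iS^{d-1}\otimes\Sym^{q-i}S^d\qquad(0<i<q).
\]
Since $d-1\geq2$, Lemma~\ref{lem:spheres}(2) shows that these are
$(2d+2q-5)$-connective, and $2d+2q-5\geq t$ because $d\geq3$.
The surjection is therefore onto on $\pi_t$. Finally, $\Sym^qS^d$ is
$t$-connective and degreewise free, so
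$\pi_t(k\otimes\Sym^qS^d)=k\otimes\pi_t\Sym^qS^d$. This is nonzero by
Lemma~\ref{lem:spheres}(3), and it is spanned by the image of
$\pi_t\Sym^qS^d$.
\end{proof}

\section{Minimal cell algebras}\label{sec:cells}

We now construct the resolution and estimate the connectivity of the
powers of $J$.

Let $P'$ be a simplicial $A$-algebra and let $n\geq1$. A cycle
$z\in N_{n-1}P'$ is the same as a map $S^{n-1}\to P'$. To \emph{attach
an $n$-cell $x$ with boundary $z$} is to form
$P'\otimes_{\Sym S^{n-1}}\Sym D^n$. Here $x$ is the image of the
generator of $N_nD^n$, so that $d_0x=z$ and $d_ix=0$ for $i>0$. In
simplicial degree $m$, the new algebra is a polynomial ring over $P'_m$.
Its \emph{variables} are the iterated degeneracies $\alpha^*x$, one for
each order-preserving surjection $\alpha\colon[m]\to[n]$. A face of such
a variable is another such variable, zero, or an iterated degeneracy of
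$z$. Replacing the third possibility by zero gives the face maps of
$S^n$.

\begin{definition}\label{def:cell}
A \emph{cell algebra} $P$ is the union of a chain
$A=P^{(0)}\subseteq P^{(1)}\subseteq\cdots$ in which $P^{(n)}$ is
obtained from $P^{(n-1)}$ by attaching finitely many $n$-cells, and the
boundaries of the $1$-cells lie in $\fm$. Reducing coefficients modulo
$\fm$ and killing the variables defines an augmentation $P\to k$.
Let $\fn$ be its kernel, and put
\[
 J=\fm P+\fn^2.
\]
We call $P$ \emph{minimal} if the boundary of every cell lies in $J$.
\end{definition}

In each degree, $J$ consists of the polynomials whose constant and
linear coefficients lie in $\fm$. Thus $V=\fn/J$ is a simplicial
$k$-vector space with basis the variables. The $n$-cells lie in $N_nV$
and span a complement to the degenerate part of $V_n$, so they form a
basis of $N_nV$. Minimality says that $NV$ has zero differential.

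\begin{lemma}\label{lem:connectivity}
Let $P$ be a cell algebra with finitely many cells, of which $c$ have
dimension one.
\begin{enumerate}
\item Each $\pi_iP$ is a finitely generated $A$-module.
\item Let $q,r\geq1$ and $Q=P/\fm^rP$. Then the ideal $J^qQ$ is
$(4q-4r-c)$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on dimension, assign to each cell $y$ a positive integer
\emph{weight} exceeding the weight of every monomial in $\partial y$.
Here a variable has the weight of its cell, and weights add under
multiplication. The monomials of weight at most $v$ span a simplicial
submodule $W_v\subseteq P$. By the description of the face maps above,
the associated graded of this increasing filtration is
\[
 \gr P=\bigoplus_{j\geq0}A\otimes\Sym^jE,
 \qquad E=\bigoplus_{\text{cells }y}S^{\dim y}.
\]

(1) Monomials of large weight have large degree $j$. By
Lemma~\ref{lem:sums}(1), the quotient $W_v/W_{v-1}$ is
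$(i+1)$-connective for all large $v$. So $\pi_iW_v\to\pi_iP$ is onto for
large $v$, and $W_v$ is finitely generated over $A$ in each degree.

(2) In each simplicial degree, $J^q=\sum_{i=0}^q\fm^{q-i}(X)^{2i}$,
where $(X)$ is the ideal generated by the variables. So $J^qQ$ consists
of the polynomials over $A/\fm^r$ in which every monomial of degree $j$
has its coefficient in the ideal
\[
 \mathfrak a_j=\fm^{\max(0,\,q-\lfloor j/2\rfloor)}\,(A/\fm^r).
\]
The weight filtration on $J^qQ$ therefore has associated graded
$\bigoplus_j\mathfrak a_j\otimes\Sym^jE$. We have $\mathfrak a_j=0$ for
$j\leq2(q-r)$. The remaining summands are $(4q-4r-c)$-connective by
Lemma~\ref{lem:sums}(1).
\end{proof}

Minimal choices at each stage give a resolution whose cells count
Andr\'e--Quillen homology.

\begin{lemma}\label{lem:resolution}
Let $B=A/I$ with $I\subseteq\fm$. There is a minimal cell algebra $P$
with $\pi_0P=B$ and $\pi_iP=0$ for $i>0$. The complex $L_{B/A}$ is
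represented by a complex of free $B$-modules with the $n$-cells as a
basis in degree $n$, and the number of $n$-cells is
$\dim_k\pi_n(k\dtimes_BL_{B/A})$.
\end{lemma}

\begin{proof}
Suppose that $P'=P^{(n-1)}$ has been constructed. Put $H=I$ if $n=1$ and
$H=\pi_{n-1}P'$ if $n\geq2$. This is a finitely generated submodule of
$\pi_{n-1}P'$ by Lemma~\ref{lem:connectivity}(1). Form $P''=P^{(n)}$ by
attaching $n$-cells $x_1,\dots,x_h$ whose boundaries represent a minimal
generating set of $H$.

Filtering $P''$ by degree in the new variables gives the quotients
$P'\otimes\Sym^jE$, where $E=(S^n)^{\oplus h}$. For $j\geq2$ they are
$(n+1)$-connective by Lemma~\ref{lem:sums}(2). Hence $P''/P'$ is
$n$-connective, and $\pi_n(P''/P')$ is a quotient of
$\pi_n(P'\otimes E)=(\pi_0P')^h$. In particular it is generated over $A$
by the classes $[x_i]$. In the exact sequence
\begin{equation}\label{eq:attach}
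 \pi_nP''\longrightarrow\pi_n(P''/P')\longrightarrow\pi_{n-1}P'
 \longrightarrow\pi_{n-1}P''\longrightarrow0,
\end{equation}
the second map sends $[x_i]$ to $[\partial x_i]$. Thus
$\pi_{n-1}P''=(\pi_{n-1}P')/H$, and the lower homotopy groups are
unchanged. It follows that the union $P$ resolves $B$.

The boundaries of the $1$-cells lie in $\fm\subseteq J$. To prove
minimality it remains to show that every cycle $z\in N_nP''$ lies in
$J$. Since $n\geq1$ we have $z\in\fn$, and its image in $N_nV$ is
$\sum b_ix_i$ for some $b_i\in k$. Write its class in $\pi_n(P''/P')$ as
$\sum a_i[x_i]$ with $a_i\in A$. By \eqref{eq:attach} we have
$\sum a_i[\partial x_i]=0$, so all $a_i$ lie in $\fm$, the generating
set being minimal. Now consider the simplicial $A$-linear map
\[
 P''\longrightarrow k\otimes_{P'}P''=k\otimes\Sym E
 \longrightarrow k\otimes E,
\]
where the second arrow takes the linear part. It kills $P'$. The induced
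map $\pi_n(P''/P')\to k^h$ sends $[z]$ to $(b_1,\dots,b_h)$ and
$\sum a_i[x_i]$ to zero. Hence all $b_i$ vanish, and $z\in J$.

As $P$ is a degreewise polynomial resolution, $L_{B/A}$ is represented
by the normalized complex of $B\otimes_P\Omega_{P/A}$. This complex is
free on the differentials of the cells. Its reduction modulo $\fm$ is
$NV$, which has zero differential.
\end{proof}

\section{Classes detected by a top cell}\label{sec:top}

We can now lift the class of Lemma~\ref{lem:class} to any Artinian
quotient of the coefficient ring.

\begin{theorem}\label{thm:nonvanishing}
Let $P$ be a minimal cell algebra with finitely many cells, of which $c$
have dimension one. Suppose that the largest dimension $d$ of a cell is
at least $3$. Let $r\geq1$, let $q$ be a power of $p$ with
$2q\geq d+4r+c$, and put $t=d+2q-2$. Then the map
\[
 \pi_t(P/\fm^rP)\longrightarrow\pi_t(P/\fm P)
\]
is nonzero.
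\end{theorem}

\begin{proof}
Put $Q=P/\fm^rP$ and choose a $d$-cell $x$. All boundaries of cells lie
in $\fn\cap P^{(d-1)}$. There is therefore a map of simplicial
$A$-algebras
\[
 f\colon P\longrightarrow k\otimes\Sym S^d
\]
sending $x$ to the generator of $S^d$ and every other cell to zero. Let
$\varphi\colon P\to k\otimes\Sym^qS^d$ be the component of $f$ of
polynomial degree $q$. Since $f(J)\subseteq k\otimes\Sym^{\geq2}S^d$, we
have $f(J^q)\subseteq k\otimes\Sym^{\geq2q}S^d$. So $\varphi$ kills both
$\fm P$ and $J^q$.

The cell $x$ gives a map $D^d\to P$, which sends $S^{d-1}$ into $J$ by
minimality. Multiplication in $P$ then gives a map $\Sym^qD^d\to P$
sending $\Sym^qS^{d-1}$ into $J^q$. We obtain a commutative diagram
\[
\begin{tikzcd}[column sep=large, row sep=large]
 & Q \arrow[r] \arrow[d]
 & P/\fm P \arrow[d, "\varphi"] \\
 \Sym^qD^d/\Sym^qS^{d-1} \arrow[r]
 & Q/J^qQ \arrow[r, "\varphi"']
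 & k\otimes\Sym^qS^d.
\end{tikzcd}
\]
The composite $D^d\to P\xrightarrow{f}k\otimes\Sym S^d$ is the projection
of $D^d$ to $S^d$. As $f$ is multiplicative, the bottom row composes to
the map $\rho$ of Lemma~\ref{lem:class}. Hence the bottom right arrow is
nonzero on $\pi_t$.

The choice of $q$ gives $t-1=d+2q-3<4q-4r-c$, so $\pi_{t-1}(J^qQ)=0$ by
Lemma~\ref{lem:connectivity}(2). The left vertical arrow is therefore
onto on $\pi_t$. Thus the composite $Q\to k\otimes\Sym^qS^d$ is nonzero
on $\pi_t$, and so is the top arrow, through which it factors.
\end{proof}

\section{The finiteness conjecture}\label{sec:quillen}

\subsection{Local surjections}

Let $B=A/I$ with $I\subseteq\fm$, and let $e$ be the minimal number of
generators of $\fm$. The following lemma is the counterweight to
Theorem~\ref{thm:nonvanishing}.

\begin{lemma}\label{lem:koszul}
There is an integer $r>e$ such that
$\Tor^A_t(A/\fm^r,B)\to\Tor^A_t(k,B)$ is zero for all $t>e$.
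\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on generators $u_1,\dots,u_e$ of $\fm$,
with $\partial T_j=u_j$, and let $Z_i\subseteq K_i$ be the module of
cycles. By the Artin--Rees lemma there is an $r>e$ such that
\[
 Z_i\cap\fm^{r-i}K_i=\fm\,(Z_i\cap\fm^{r-i-1}K_i)\qquad(0\leq i\leq e).
\]
The modules $C_i=\fm^{r-i}K_i$ form a subcomplex of $K$. A cycle in
$C_i$ has the form $\sum u_jz_j$ with $z_j\in Z_i\cap\fm^{r-i-1}K_i$, so
it is the boundary of $\sum T_j\wedge z_j\in C_{i+1}$. Thus $C$ is
exact, and $K\to K/C$ is a quasi-isomorphism.

The projection $A/\fm^r\to k$ is the composite of the chain maps
\[
 A/\fm^r=(K/C)_0\longrightarrow K/C\longrightarrow k.
\]
So the map on $\Tor_t$ factors through
$H_t((K/C)\dtimes_AB)\cong H_t(K\otimes_AB)$, which is zero for $t>e$.
\end{proof}

The Main Theorem follows by comparing the two statements.

\begin{theorem}\label{thm:local}
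If $\pi_n(k\dtimes_BL_{B/A})=0$ for all large $n$, then
$\fd_BL_{B/A}\leq2$. In particular, this holds whenever $\fd_BL_{B/A}$
is finite.
\end{theorem}

\begin{proof}
Take $P$ as in Lemma~\ref{lem:resolution} and $r$ as in
Lemma~\ref{lem:koszul}. By hypothesis $P$ has finitely many cells. Since
$P$ is a degreewise free resolution of the $A$-module $B$, we have
$\pi_t(M\otimes_AP)=\Tor^A_t(M,B)$ naturally in the $A$-module $M$. If
some cell had dimension at least $3$, Theorem~\ref{thm:nonvanishing}
would make $\Tor^A_t(A/\fm^r,B)\to\Tor^A_t(k,B)$ nonzero for arbitrarily
large $t$. This contradicts Lemma~\ref{lem:koszul}. So all cells have
dimension at most $2$, and $L_{B/A}$ is represented by a complex of free
modules in degrees at most $2$.
\end{proof}

Only finitely many simplicial degrees enter the contradiction, which
makes the result effective.

\begin{corollary}\label{cor:gaps}
Let $r$ be as in Lemma~\ref{lem:koszul}, and let $c$ be the minimal
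number of generators of $I$. If $\pi_d(k\dtimes_BL_{B/A})\neq0$ for some
$d\geq3$, then $\pi_n(k\dtimes_BL_{B/A})\neq0$ for some $n$ with
\[
 d<n<d+p\,(d+4r+c).
\]
\end{corollary}

\begin{proof}
Let $q$ be the least power of $p$ with $2q\geq d+4r+c$. Then
$2q<p(d+4r+c)$, and $t=d+2q-2$ exceeds $e$. If the conclusion fails, the
resolution $P$ of Lemma~\ref{lem:resolution} has no cells of dimensions
$d+1,\dots,t+1$. Then $P^{(d)}$ agrees with $P$ in simplicial degrees at
most $t+1$, so $\pi_t(M\otimes_AP^{(d)})=\Tor^A_t(M,B)$. Now
Theorem~\ref{thm:nonvanishing}, applied to $P^{(d)}$, contradicts
Lemma~\ref{lem:koszul}.
\end{proof}

\subsection{Homomorphisms that are not surjective}\label{subsec:general}

For completeness we recall the standard reduction, which is also the one
used in \cite[\S5.2]{schurg}. Let $A\to B$ be a local homomorphism of
Noetherian local rings, and let $k$ now be the residue field of $B$. By
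\cite[(1.1)]{afh}, the map $A\to\widehat B$ factors as a flat local map
$A\to A'$ with regular closed fiber, followed by a surjection
$A'\to\widehat B$, where $A'$ is a complete Noetherian local ring. By
\cite[(1.7)]{avramov},
\begin{equation}\label{eq:cohen}
 \pi_n(k\dtimes_BL_{B/A})\cong
 \pi_n(k\dtimes_{\widehat B}L_{\widehat B/A'})\qquad(n\geq2).
\end{equation}

\begin{corollary}\label{cor:general}
Let $A\to B$ be a homomorphism of Noetherian rings with
$\fd_BL_{B/A}<\infty$. Then $\fd_BL_{B/A}\leq2$ in each of the following
cases.
\begin{enumerate}
\item Every residue field of $B$ has positive characteristic, as happens
when $B$ itself has positive characteristic.
\item The homomorphism is local, the residue field of $B$ has positive
characteristic, and $L_{B/A}$ is perfect.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathfrak q$ be a prime of $B$ whose residue field $k(\mathfrak q)$
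has positive characteristic. The cotangent complex commutes with
localization, so \eqref{eq:cohen} and Theorem~\ref{thm:local} give
\begin{equation}\label{eq:fibers}
 \pi_n(k(\mathfrak q)\dtimes_BL_{B/A})=0\qquad(n\geq3).
\end{equation}
This proves (2), since these groups at the maximal ideal give the ranks
in a minimal free resolution of $L_{B/A}$.

In case (1), suppose that $n=\fd_BL_{B/A}\geq3$. The functor
$\pi_n(-\dtimes_BL_{B/A})$ on $B$-modules is nonzero, is left exact, and
commutes with filtered colimits. It is therefore nonzero on a finitely
generated module, and hence, by a prime filtration, on some
$B/\mathfrak q$. By left exactness it is nonzero on $k(\mathfrak q)$,
contrary to \eqref{eq:fibers}.
\end{proof}

\end{document}
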